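\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\P{{\bf P}} \def\E{{\bf E}} \def\p{{\mathbb P}} \def\e{{\mathbb E}}
\def\S{{\mathbb S}} \def\ind{{\bf 1}} \def\d{\,{\rm d}}
\def\cT{{\cal T}} \def\cB{{\cal B}} \def\cC{{\cal C}}
\def\cM{{\cal M}} \def\cW{{\cal W}} \def\cG{{\cal G}}
\newcommand{\pa}[1]{\overleftarrow{#1}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\centerline{\Large\bf Limit laws for transient random walks}
\medskip
\centerline{\Large\bf in random environment on a Galton--Watson tree}
\bigskip

{\leftskip=1.5truecm \rightskip=1.5truecm \small
\noindent{\slshape\bfseries Summary.} A\"id\'ekon showed that the speed of a transient random walk in a bounded random environment on a Galton--Watson tree without leaves is governed by an exponent $\Lambda$. We settle the critical case $\Lambda=1$, find the exact tail of the regeneration times, and prove the Kesten--Kozlov--Spitzer limit laws for every value of $\Lambda$. In contrast with dimension one, these laws hold in almost every fixed environment. Leaves are allowed, and boundedness is replaced by a moment condition. With no assumption beyond transience, we obtain a formula for the speed. We also prove the central limit theorem for the linearly edge reinforced random walk on every regular tree.
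\par}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

\subsection{Random walk in random environment}

Let $V=(A_1,\dots,A_\nu)$ be a random vector with $\nu\in\{0,1,2,\dots\}$, $A_i\in(0,\infty)$ and $m:=\E[\nu]\in(1,\infty]$. Its entries may be dependent. Starting from a root $e$, each vertex $x$ receives an independent copy $V(x)=(A(x_i),\,i\le\nu(x))$ of $V$, which lists the marks of its children $x_i$. The resulting marked Galton--Watson tree is the environment $\omega$, with law $\P$. We write $|x|$ for the generation of $x$ and $\pa x$ for its parent, and we give the root a parent $\pa e$. Let $f$ be the generating function of $\nu$ and $q$ the extinction probability.

Under the quenched law $P_\omega$, the walk $(X_n)$ starts at $e$. From $x$ it jumps to $\pa x$ or to $x_i$ with probabilities proportional to $1$ and $A(x_i)$, and from $\pa e$ it jumps to $e$. The annealed law is denoted by $\p$. Let $\beta(x)$ be the quenched probability that the walk started at $x$ never visits $\pa x$, and let $\beta:=\beta(e)$. By the Markov property,
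\begin{equation}\label{rec}
\frac1{\beta(x)}=1+\frac1{\sum_i A(x_i)\beta(x_i)}\,.
\end{equation}
{\it Our standing assumption is transience:} $b:=\E[\beta]>0$. By (\ref{rec}), $\P(\beta=0)$ is a fixed point of $f$, so $\{\beta>0\}$ is almost surely the event of survival. On this event $|X_n|/n$ converges almost surely to a constant $v$, the speed. With the convention $0^0=1$, put
\[
\psi(t):=\E\Big[q^{\nu-1}\sum_{i\le\nu}A_i^t\Big],\qquad \kappa_+:=\sup\{t\ge0:\psi(t)\le1\}.
\]
Let $\kappa_-:=\sup\{t\ge0:\psi(-t)\le1\}$ if $q=0$, let $\kappa_-:=0$ if $q>0$, and define
\[
\Lambda:=\kappa_++\kappa_-\in[0,\infty].
\]
Since $\psi$ is convex and $\psi(0)=f'(q)<1$, we have $\psi<1$ on $(-\kappa_-,\kappa_+)$.

We call {\it classical} the case where $m<\infty$ and, given $\nu$, each $A_i$ has the law of a fixed variable $A$. Then $\psi(t)=f'(q)\E[A^t]$, and transience means $\inf_{[0,1]}\E[A^t]>1/m$ (Lyons and Pemantle \cite{LP}). The two results closest to ours concern this case.

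\medskip
\noindent{\bf Theorem A (A\"id\'ekon \cite{A08})} {\it Suppose that $q=0$ and that $A$ and $1/A$ are bounded. Then $v=0$ if $\Lambda<1$ and $v>0$ if $\Lambda>1$. If $\Lambda\le1$, then $|X_n|=n^{\Lambda+o(1)}$ almost surely.}

\medskip
\noindent{\bf Theorem B (Hammond \cite{H})} {\it Suppose that $q>0$ and that the marks are i.i.d., with values in a compact subset of $(1,\infty)$ and non-lattice logarithm. Under a mild tail condition on $\nu$, we have $v>0$ if $\Lambda>1$, while for $\Lambda<1$ the annealed law of $|X_n|/n^\Lambda$ given survival converges to that of a negative power of a stable variable.}

\medskip
On $\mathbb Z$, the criterion of Solomon \cite{So} includes the critical case, and Kesten, Kozlov and Spitzer \cite{KKS} give the limit law in every regime. Our purpose is to reach the same precision on trees. We use three conditions.

\medskip
(H$_0$) $\E[\sum_iA_i^t]<\infty$ for all $t\in(-\kappa_-,\kappa_+)$.

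(H) $\E[\sum_iA_i^t]<\infty$ for all $t$ in an open interval containing $[-\kappa_-,\kappa_+]\cap\mathbb R$.

(N) The measure $\E[q^{\nu-1}\sum_i\delta_{\ln A_i}]$ is not carried by any set $\lambda\mathbb Z$.

\medskip
\noindent Condition (H) holds in the settings of Theorems A and B. In the classical case, (H$_0$) holds for {\it every} law of $A$ as soon as $\P(\nu\le1)>0$.

\begin{theorem}\label{t:speed}
{\rm(a)} If $\Lambda<1$, then $v=0$. {\rm(b)} If $\Lambda>1$ and {\rm(H$_0$)} holds, then $v>0$. {\rm(c)} If $\Lambda=1$ and {\rm(H)} holds, then $v=0$. In particular, under {\rm(H)}, the speed is positive if and only if $\Lambda>1$.
\end{theorem}

Part (c) can fail without (H); see Section \ref{s:speed}. Let ${\cal N}$ be a standard Gaussian variable. Let ${\cal S}_\Lambda$ be the stable variable with Laplace transform $\exp(-\lambda^\Lambda)$ if $\Lambda<1$, and $\exp(\lambda^\Lambda)$ if $1<\Lambda<2$.

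\begin{theorem}\label{t:limit}
Assume {\rm(H)}, and also {\rm(N)} if $\Lambda\le2$. There is a constant $c\in(0,\infty)$ such that, for $\P$-almost every infinite $\omega$, the following holds in law under $P_\omega$, and hence also under $\p$ given survival.

{\rm(a)} If $\Lambda<1$, then $|X_n|/n^\Lambda\to c\,{\cal S}_\Lambda^{-\Lambda}$.

{\rm(b)} If $\Lambda=1$, then $|X_n|\ln(n)/n\to c$.

{\rm(c)} If $1<\Lambda<2$, then $(|X_n|-vn)/n^{1/\Lambda}\to-c\,{\cal S}_\Lambda$.

{\rm(d)} If $\Lambda=2$, then $(|X_n|-vn)/\sqrt{n\ln n}\to c\,{\cal N}$.

{\rm(e)} If $2<\Lambda\le\infty$, then $(|X_n|-vn)/\sqrt n\to c\,{\cal N}$.
\end{theorem}

On $\mathbb Z$, the quenched form of (a) is false (Peterson and Zeitouni \cite{PtZ}). For constant bias, Gaussian limits were obtained in \cite{PZ,Bo}, and \cite{BFGH} shows that (a) can fail without (N).

The main step concerns the first regeneration time $\Gamma_1$, under the law $\S$ of the walk conditioned never to visit $\pa e$; see Section \ref{s:reg}. For bounded marks and $q=0$, its tail was estimated on a logarithmic scale in \cite{A08,A10}.

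\begin{theorem}\label{t:tail}
Assume {\rm(H)} and $\Lambda<\infty$. Then $t^\Lambda\,\S(\Gamma_1>t)$ is bounded away from $0$ and $\infty$ as $t\to\infty$. Under {\rm(N)}, it converges.
\end{theorem}

All these results rest on an operator acting on functions on $[0,1]$. Let $A_i$ be the marks of the children $e_i$ of the root, and $B_i:=\sum_{j\ne i}A_j\beta(e_j)$. Define
\[
a_i':=\frac{a+B_i}{a+B_i+A_i},\qquad Q\varphi(a):=\E\Big[\sum_i(1-a_i')\varphi(a_i')\Big],\qquad h(a):=\E\Big[\frac{\beta}{a+\beta-a\beta}\Big],
\]
where $0/0:=0$. The next theorem assumes nothing but transience.

\begin{theorem}\label{t:formula}
There is a unique finite measure $\pi$ on $[0,1]$ with $\pi Q=\pi$ and $\pi(h)=1$, and
\[
\frac1v=2\int\E\Big[\frac1{a+\beta-a\beta}\Big]\pi({\rm d}a)-1 .
\]
In particular, $v>0$ if and only if $\int\E[(a+\beta)^{-1}]\,\pi({\rm d}a)<\infty$.
\end{theorem}

Earlier formulas for the speed cover constant bias \cite{A14} and Dirichlet environments \cite{QX}. We do not identify the limit laws for $\Lambda\le2$ when (H) or (N) fails.

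\subsection{Linearly edge reinforced random walk}

Give weight $1$ to each edge of the $d$-ary tree. Let the walk choose edges proportionally to their weights, each crossing adding $1$ to the weight. This walk is transient (Pemantle \cite{Pe}) and has a positive speed $v$ for all $d\ge2$ \cite{A08}. Collevecchio, Takei and Uematsu \cite{CTU} proved a central limit theorem for $d\ge4$. We obtain the two remaining cases.

\begin{theorem}\label{t:errw}
For every $d\ge2$, the reinforced walk on the $d$-ary tree satisfies $(|X_n|-vn)/\sqrt n\to c\,{\cal N}$ in law, for some $c>0$.
\end{theorem}

Section 2 proves Theorem \ref{t:formula}. Section 3 collects estimates on $\beta$ and $\pi$, from which Theorem \ref{t:speed} follows in Section 4. Sections 5 and 6 prove Theorem \ref{t:tail}, and Section 7 proves Theorems \ref{t:limit} and \ref{t:errw}. Two renewal estimates are postponed to Section 8. The constants $c,C\in(0,\infty)$ and $\rho\in(0,1)$ may change from line to line.

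\section{Regeneration, and the proof of Theorem \ref{t:formula}}\label{s:reg}

\subsection{The walk seen from a subtree}

Write $x\le y$ if $x$ is an ancestor of $y$ or $x=y$. Let $T_x$ be the hitting time of $x$, let $\omega_x:=(V(y),\,y\ge x)$, and let $B(x_i):=\sum_{j\ne i}A(x_j)\beta(x_j)$. Let $N(x)$ be the number of jumps from $\pa x$ to $x$, the start being counted as a jump to $e$, and let $N:=N(e)$. The walk {\it escapes} if $|X_n|\to\infty$.

For $a\in[0,1]$, let $P_{\omega,a}$ and $\p_a$ be the quenched and annealed laws of the walk killed with probability $a$ at each visit to $\pa e$. We also write $\p_\pi:=\int\p_a\,\pi({\rm d}a)$. Let $a_x$ be the quenched probability that this walk, started at $\pa x$, never visits $x$. Then $a_e=a$ and
\begin{equation}\label{ax}
a_{x_i}=\frac{a_x+B(x_i)}{a_x+B(x_i)+A(x_i)},\qquad P_{\omega,a}(T_x<\infty)=\prod_{e<y\le x}(1-a_y).
\end{equation}
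Given $\omega$ and $T_x<\infty$, the variable $N(x)$ is geometric with parameter $p_x:=a_x+\beta(x)-a_x\beta(x)$. Note that $p_x\ge\max(a_x,\beta(x))$, and that
\begin{equation}\label{geo}
P_{\omega,a}(N>n)=(1-a)^n(1-\beta)^n .
\end{equation}

For a visited vertex $x$, let $\xi_x$ be the pair formed by $\omega_x$ and the trace of the walk on the subtree of $x$ together with $\pa x$. Given $\omega$ and $T_x<\infty$, this trace has law $P_{\omega_x,a_x}$. The quantities in (\ref{ax}) depend only on the environment outside the corresponding subtree. By induction on $k$, for any $F\ge0$,
\begin{equation}\label{many}
\e_a\Big[\sum_{|x|=k,\ T_x<\infty}F(\xi_x)\Big]=Q^k\bar F(a),\qquad\text{where }\bar F(a):=\e_a[F].
\end{equation}
The probability of escape under $\p_a$ is $h(a)$, and an escaping walk escapes through exactly one child of the root. Therefore
\begin{equation}\label{harm}
Qh=h,\qquad b\le h\le1,\qquad Q^k1\le1/b .
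\end{equation}
The last bound is Lemma 2.1 of \cite{A08}.

\begin{lemma}\label{l:contr}
For all $k$, both $\E[\sum_{|x|=k}P_\omega(T_x<\infty)^2]$ and $\p_1(\text{the walk reaches generation $k$ and is killed})$ are at most $\rho^k/b$.
\end{lemma}

\pf Let $w(x):=\max\{1/(1+B(x)),\,A(x)/(A(x)+B(x))\}$, which is smaller than $1$ when $B(x)>0$. Define $\bar Q$ as $Q$, with an extra factor $w(e_i)$ in the $i$-th term. By (\ref{harm}),
\[
\bar Qh(a)\le h(a)-b\,\E\Big[\sum_i\frac{A_i\,(1-w(e_i))}{1+A_i+B_i}\Big]\le\rho\,h(a),
\]
since $\P(\nu\ge2)>0$ makes the expectation positive. Hence
\[
\E\Big[\sum_{|x|=k}P_{\omega,a}(T_x<\infty)\prod_{e<y\le x}w(y)\Big]=\bar Q^k1(a)\le\rho^k/b .
\]
Now $1-a_y\le w(y)$, and $1-\beta(\pa y)\le w(y)$ by (\ref{rec}). So the product bounds both $P_\omega(T_x<\infty)$ and the probability of reaching $\pa e$ from $x$. \fin

\subsection{Regeneration blocks}

Following \cite{LPP}, a visited vertex $x$ is a {\it regeneration vertex} if the walk never jumps from $x$ to $\pa x$. Let $\Gamma_1<\Gamma_2<\cdots$ be the hitting times of the regeneration vertices other than $e$. Let $\S$ be $\p_1$ conditioned on $e$ being a regeneration vertex, so that $\S\le\p_1/b$. Put
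\[
\ell:=|X_{\Gamma_1}|,\qquad H:=\sup_{n\le\Gamma_1}|X_n|,\qquad\cB:=\{X_n,\ n<\Gamma_1\},\qquad R:=\#\cB .
\]
Counting the steps in each direction gives, under $\S$,
\begin{equation}\label{gam}
\Gamma_1=2\sum_{x\in\cB}N(x)-\ell .
\end{equation}
Let $R_k$ be the number of vertices visited in generation $k$. Each new vertex is a regeneration vertex with conditional probability $b$, so $\p_a(R_k>j)\le(1-b)^j$. For regular trees, the next lemma is due to \cite{CTU}.

\begin{lemma}\label{l:block}
Under $\p_a$, $\Gamma_1<\infty$ almost surely on the event of escape. Under $\S$, $H$ has an exponential moment and $R$ has moments of all orders.
\end{lemma}

\pf Start an attempt at the first visit to generation $1$. An attempt started at $x$ succeeds if the walk never visits $\pa x$ again. After a failure, start the next attempt when the walk first enters a new generation. Each attempt takes place in an unexplored subtree. Given the past, it succeeds with probability $b$. It fails after descending exactly $j$ further generations with a probability $\phi(j)$, where $\sum_j\phi(j)=1-b$ and $\phi(j)\le\rho^j/b$ by Lemma \ref{l:contr}.

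On the event of escape every failure is followed by another attempt, so some attempt succeeds. Its generation bounds $H$. For small $c$ we have $\sum_j\phi(j)e^{c(j+1)}<1$, which gives the exponential moment. Finally $R\le\sum_kR_k\ind_{\{H\ge k\}}$, and we apply the Minkowski and Cauchy--Schwarz inequalities. \fin

Fix $k\ge1$. The event that $x$ is the first regeneration vertex of generation at least $k$ is the intersection of two events: one determined by the path up to $T_x$, and the event that $\pa x$ is not visited after $T_x$. This gives the {\it renewal property}: given $x$, the path up to $T_x$ and the environment outside $\omega_x$, the pair $\xi_x$ has law $\S$. Thus, on the event of escape, there are infinitely many regenerations, the pieces of path between them are i.i.d., and $v=E_\S[\ell]/E_\S[\Gamma_1]$.

\begin{proposition}\label{p:mt}
There is a unique finite measure $\pi$ with $\pi Q=\pi$ and $\pi(h)=1$. It is a multiple of a weak limit point of $\frac1n\sum_{k<n}\delta_1Q^k$. For all $F\ge0$,
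\begin{equation}\label{mt}
E_\S\Big[\sum_{x\in\cB}F(\xi_x)\Big]=E_\S[\ell]\ \e_\pi[F].
\end{equation}
\end{proposition}

\pf The operator $Q$ preserves continuity, by dominated convergence and $Q1(0)\le1/b$. The measures $\delta_1Q^k$ have masses in $[b,1]$. So any limit point of their averages is nonzero and invariant, and we normalize it.

Let $F$ be bounded and $G(j):=E_\S[\sum_{x\in\cB,|x|=j}F(\xi_x)]$. This sequence is summable by Lemma \ref{l:block}. Let $u_a(j)$ be the $\p_a$-probability that generation $j$ contains a regeneration vertex. Sort the vertices in (\ref{many}) according to their last regeneration ancestor:
\[
Q^k\bar F(a)=O\big(\e_a[R_k;\,H\ge k]\big)+\sum_{j=1}^ku_a(j)\,G(k-j).
\]
The first term tends to $0$, because $H<\infty$ almost surely. Since $\S(\ell=1)>0$, the renewal theorem gives $u_a(j)\to h(a)/E_\S[\ell]$. Hence $Q^k\bar F(a)\to h(a)\sum_jG(j)/E_\S[\ell]$, boundedly in $a$.

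Integrating against any invariant $\pi$ with $\pi(h)=1$ gives (\ref{mt}), which extends to all $F\ge0$ by monotone convergence. By (\ref{geo}), the choice $F=\ind_{\{N>n\}}$ determines $\int(1-a)^n\pi({\rm d}a)$ for every $n$. So $\pi$ is unique. \fin

\noindent{\it Proof of Theorem \ref{t:formula}.} Take $F=N$ in (\ref{mt}), and use (\ref{gam}) and $\e_a[N]=\E[1/p_e]$. \fin

\section{Technical results}

Write $Q=Q_0+Q_1$, where $Q_0$ keeps the terms with $B_i=0$. The {\it trap} of the root is the set $\cT$ of vertices $y$ such that $B(z)=0$ for all $e<z\le y$. We denote its $k$-th generation by $\cT_k$. If the tree is finite, $\cT$ is the whole tree. Otherwise, $\cT$ is a path.

Let $M\ge0$ satisfy $\E[\varphi(M);M>0]=\E[q^{\nu-1}\sum_i\varphi(A_i)]$ for all $\varphi\ge0$. Let $(M_j)$ be i.i.d.\ copies of $M$, independent of $\omega$, and $\Pi_k:=M_1\cdots M_k$. Given $V$, the event $B_i=0$ has probability $q^{\nu-1}$ and is independent of $\omega_{e_i}$. Therefore
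\begin{equation}\label{m21}
\E\Big[\sum_{y\in\cT_k}\varphi\big((A(z))_{e<z\le y},\,\omega_y\big)\Big]=\E\big[\varphi((M_j)_{j\le k},\omega);\ \Pi_k>0\big].
\end{equation}
The variable $\#\cT$ has moments of all orders. Indeed, $\P(\cT_k\ne\emptyset)\le\psi(0)^k$, and the tree conditioned to be finite is subcritical with an offspring law having exponential moments. Put $W(y):=\prod_{e<z\le y}A(z)$. For $y\in\cT$ and $a>0$, (\ref{ax}) becomes
\begin{equation}\label{pipe}
\frac1{a_y}=W(y)\Big(\frac1a+\sum_{e<z\le y}\frac1{W(z)}\Big),\qquad P_{\omega,a}(T_y<\infty)=\frac{W(y)a_y}a=\Big(1+\sum_{e<z\le y}\frac a{W(z)}\Big)^{-1}.
\end{equation}

The first lemma adapts the proof of Lemma 2.2 in \cite{A08}. On survival, let $y_1$ be the first child of $e$ having the largest mark among the children with an infinite subtree.

\begin{lemma}\label{l:beta}
If $s>0$, $\psi(-s)<1$ and $\E[A(y_1)^{-s};\beta>0]<\infty$, then $\E[\beta^{-s};\beta>0]<\infty$.
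\end{lemma}

\pf We work given survival. Choose $y_{k+1}$ from $y_k$ as $y_1$ was chosen from $e$, and let $\mu_k:=\ind_{\{B(y_k)<1/K\}}/A(y_k)$. These variables are i.i.d. As $K\to\infty$, the mean of $\mu_1^s$ tends to $\psi(-s)$. Fix $K$ such that this mean is less than $1$ and $\mu_1$ vanishes with positive probability. By (\ref{rec}), $1/\beta\le1+K+\mu_1/\beta(y_1)$. Iterating, $1/\beta\le(1+K)\sum_{k\ge0}\mu_1\cdots\mu_k$, and the right side has a finite moment of order $s$. \fin

\begin{lemma}\label{l:drift}
Let $r>0$ and $\varphi(a):=a^{-r}$. If $\psi(r)<1$ and $\E[\sum_i(A_i/(1+B_i))^r]<\infty$, then $\sup_kQ^k\varphi(1)<\infty$ and $\pi(\varphi)<\infty$.
\end{lemma}

\pf We have $1/a_i'=1+A_i/(a+B_i)$. So for every $\varepsilon>0$,
\[
Q\varphi(a)\le C_\varepsilon+(1+\varepsilon)\varphi(a)\,\E\Big[\sum_i\Big(\frac{aA_i}{a+B_i}\Big)^r\Big].
\]
The expectation is finite at $a=1$ and decreases to $\psi(r)$ as $a\downarrow0$. Hence $Q\varphi\le\rho\varphi+C$ on $(0,1]$. Iterating and using (\ref{harm}) gives the first claim. The second follows from Proposition \ref{p:mt} and lower semicontinuity. \fin

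\begin{corollary}\label{c:mom}
Let $r,s\ge0$ satisfy $\int a^{-r}\pi({\rm d}a)<\infty$ and $\E[\beta^{-s}]<\infty$. Then $E_\S[\Gamma_1^\gamma]<\infty$ for $0<\gamma<r+s$, and $v>0$ if $r+s\ge1$. Under {\rm(H$_0$)}, $E_\S[\Gamma_1^\gamma]<\infty$ for $0<\gamma<\Lambda$.
\end{corollary}

\pf Since $p_e^{-r-s}\le a^{-r}\beta^{-s}$, we have $\e_\pi[N^{r+s}]<\infty$. The first two claims follow from (\ref{mt}), the bound $\Gamma_1\le2R\max_\cB N(x)$, Lemma \ref{l:block} and H\"older's inequality. Under (H$_0$), the two lemmas allow any $r\in\{0\}\cup(0,\kappa_+)$ and any $s\in\{0\}\cup(0,\kappa_-)$. \fin

\begin{lemma}\label{l:low}
If $t_+>\kappa_+$ and $t_->\kappa_-$, then $\pi([0,\varepsilon])\ge c\,\varepsilon^{t_+}$ and $\P(\beta\le\varepsilon)\ge c\,\varepsilon^{t_-}$ for $\varepsilon\in(0,1]$. If {\rm(H)} holds and $\Lambda<\infty$, one may take $t_\pm=\kappa_\pm$.
\end{lemma}

\begin{lemma}\label{l:up}
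Assume {\rm(H)} and $\Lambda<\infty$.

{\rm(i)} For some $\eta\in(0,\kappa_+)$, the function $\varphi(a)=a^{-\kappa_+-\eta}$ satisfies $Q_1\varphi(a)\le Ca^{-\kappa_++\eta}$ on $(0,1]$.

{\rm(ii)} The ratios $\pi([0,\varepsilon])/\varepsilon^{\kappa_+}$ and $\P(\beta\le\varepsilon)/\varepsilon^{\kappa_-}$ are bounded over $\varepsilon>0$. Under {\rm(N)}, they have positive limits as $\varepsilon\to0$.
\end{lemma}

Both lemmas are proved in Section \ref{s:ren}.

\section{Proof of Theorem \ref{t:speed}}\label{s:speed}

Part (b) is contained in Corollary \ref{c:mom}. In cases (a) and (c), Lemma \ref{l:low} applies with $t_++t_-\le1$. Thus
\[
\int\E[(a+\beta)^{-1}]\,\pi({\rm d}a)\ge\int_1^\infty\pi\big([0,\tfrac1{2u}]\big)\,\P\big(\beta\le\tfrac1{2u}\big)\d u=\infty,
\]
and $v=0$ by Theorem \ref{t:formula}. \fin

\noindent{\bf Remark.} Condition (H$_0$) is not enough for (c). Take the classical case with $q=0$, $\P(\nu=1)>0$ and i.i.d.\ marks. Let $\ln A$ be symmetric, with $\E[A^t]<\infty$ exactly for $|t|\le1/2$, and suppose $\P(\nu=1)\E[A^{1/2}]<1$. The walk is transient and $\Lambda=1$. Yet Lemmas \ref{l:beta} and \ref{l:drift} apply with $r=s=1/2$, so $v>0$.

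\section{Proof of Theorem \ref{t:tail}: the time spent in a trap}

In this section and the next, (H) holds and $\Lambda<\infty$. We first record some consequences of Lemmas \ref{l:low} and \ref{l:up}. By (\ref{geo}) and the Abelian theorem for Laplace transforms,
\begin{equation}\label{tailN}
\E[(1-\beta)^n]\asymp n^{-\kappa_-},\qquad\p_\pi(N>n)\asymp n^{-\Lambda},
\end{equation}
and under (N) both ratios converge. Moreover $\pi(\{0\})=0$. For $\gamma>\kappa_-$, $\eta\in(0,\kappa_+)$, $a\in(0,1]$ and $\varepsilon>0$, integration by parts gives
\begin{gather}
\e_a[N^\gamma]\le C\,\E[p_e^{-\gamma}]\le Ca^{\kappa_--\gamma},\label{momN}\\
\int_{a\le\varepsilon}a^{-\kappa_++\eta}\pi({\rm d}a)\le C\varepsilon^\eta,\qquad\int_{a>\varepsilon}a^{-\kappa_+-\eta}\pi({\rm d}a)\le C\varepsilon^{-\eta}.\label{intpi}
\end{gather}

Cut every edge $(\pa x,x)$ of $\cB$ with $B(x)>0$, and call the resulting components {\it cells}. For $r\in(0,1]$ and a cell $\sigma$, put
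\[
S_r(\sigma):=\sum_{x\in\sigma}N(x)^r,\qquad n_r(t):=E_\S\big[\#\{\sigma:S_r(\sigma)>t^r\}\big].
\]
Exponents $r<1$ are needed only for the lower bound in the following result.

\begin{proposition}\label{p:cell}
We have $n_1(t)\asymp t^{-\Lambda}$ as $t\to\infty$. Under {\rm(N)}, $t^\Lambda n_1(t)$ converges.
\end{proposition}

We use a telescoping sum, in the spirit of \cite{JO,MW}. Let $\cC$ be the set of visited $y\in\cT$ such that no $z$ with $e<z\le y$ is a regeneration vertex. Let $S$, $S_i$ and $S^{(k)}$ be the sums of $N(y)^r$ over $\cC$, over $\{y\in\cC:y\ge e_i\}$ and over $\{y\in\cC:|y|\ge k\}$. Fix a nondecreasing Lipschitz function $g:[0,\infty)\to[0,1]$ vanishing on $[0,1]$, and put
\[
D:=g(S/t^r)-\sum_ig(S_i/t^r).
\]
Note that $|D|\le\#\cT\cdot\ind_{\{S>t^r\}}$. The sum of $D(\xi_x)$ over a cell $\sigma$ equals $g(S_r(\sigma)/t^r)$. So (\ref{mt}) yields
\begin{equation}\label{tele}
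E_\S\Big[\sum_\sigma g(S_r(\sigma)/t^r)\Big]=E_\S[\ell]\ \e_\pi[D].
\end{equation}

\subsection{Moment estimates}

Let $\cM^{(k)}:=\sum_{y\in\cT,|y|\ge k}p_y^{-r}$. Each $N(y)$ is dominated by a geometric variable of parameter $p_y$. By Minkowski's inequality, for all $u>0$ and every set ${\cal U}$ of vertices determined by $\omega$,
\begin{equation}\label{mink}
E_{\omega,a}\Big[\Big(\sum_{y\in{\cal U}}N(y)^r\Big)^u\Big]\le C_u\Big(\sum_{y\in{\cal U}}p_y^{-r}\Big)^u .
\end{equation}

\begin{lemma}\label{l:S}
For $\gamma\in(\kappa_-,\Lambda)$, $a\in(0,1]$ and $k\ge0$,
\[
\e_a[(S^{(k)})^{\gamma/r}]\le C\,\E[(\cM^{(k)})^{\gamma/r}]\le C\rho^ka^{\kappa_--\gamma}.
\]
\end{lemma}

\pf The first inequality is (\ref{mink}). Let $u:=\gamma-\kappa_-\in(0,\kappa_+)$. By (\ref{m21}), (\ref{momN}) and (\ref{pipe}),
\[
\E\Big[\sum_{y\in\cT_k}p_y^{-\gamma}\Big]\le C\,\E\Big[\sum_{y\in\cT_k}a_y^{-u}\Big]\le Ca^{-u}(k+1)^u\sum_{j=0}^k\psi(0)^j\psi(u)^{k-j}\le C\rho^ka^{-u}.
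\]
We claim the same bound for $\E[(\sum_{\cT_k}p_y^{-r})^{\gamma/r}]$. If $q=0$, this is clear because $\#\cT_k\le1$. If $q>0$, then $\kappa_-=0$. We bound the sum by $\#\cT\cdot\max_{\cT_k}p_y^{-r}$, and apply H\"older's inequality and the display with some $\gamma'\in(\gamma,\Lambda)$. It remains to sum over generations, by Minkowski's inequality if $\gamma\ge r$ and by subadditivity otherwise. \fin

\begin{lemma}\label{l:D}
For all small $\eta>0$ and both $\gamma=\Lambda-\eta$ and $\gamma=\Lambda+\eta$, we have $\e_a[|D|]\le Ct^{-\gamma}a^{\kappa_--\gamma}$ for $a\in(0,1]$ and $t>0$.
\end{lemma}

\pf Take $2\eta<\min(r,\kappa_+)$ with $\E[\sum_iA_i^{\kappa_++\eta}]<\infty$. Put $\gamma_1:=\Lambda-\eta$ and $\gamma_2:=2\eta$.

Let $\gamma=\gamma_1$. If $q=0$, then $|D|\le\ind_{\{S>t^r\}}$, and Markov's inequality and Lemma \ref{l:S} suffice. If $q>0$, we first remove the factor $\#\cT$ by H\"older's inequality, as above.

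Now let $\gamma=\gamma_1+\gamma_2$. On $\{\#\cT_1\le1\}$ we have
\begin{equation}\label{D1}
|D|=g(S/t^r)-g((S-N^r)/t^r)\le C\min(1,N^r/t^r)\,\ind_{\{S>t^r\}}\le Ct^{-\gamma}N^{\gamma_2}S^{\gamma_1/r}.
\end{equation}
Choose conjugate exponents $u,u'$ with $\gamma_1u<\Lambda$ and $\gamma_2u'>\kappa_-$. By H\"older's inequality, Lemma \ref{l:S} and (\ref{momN}), $\e_a[N^{\gamma_2}S^{\gamma_1/r}]\le Ca^{\kappa_--\gamma}$.

On $\{\#\cT_1\ge2\}$ the tree is finite, so $q>0$ and $\kappa_-=0$. Let $Z_i\ge1$ be the value of $\cM^{(0)}$ in the environment $\omega_{e_i}$ with $a=1$. Given $V$ and extinction, the $Z_i$ are i.i.d., and their moments of order less than $\Lambda/r$ are finite by Lemma \ref{l:S}. With $\bar A:=1+\max_iA_i$, (\ref{pipe}) gives
\[
\sum_{y\ge e_i}p_y^{-r}\le(\bar A/a)^rZ_i .
\]
Let $i$ and $j$ be the indices of the largest and second largest $Z$, and $Y:=S-S_i$. Comparing $g(S/t^r)$ with $g(S_i/t^r)$, and noting that $S_k\le Y$ for $k\ne i$, we get
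\[
|D|\le C\nu\min(1,Y/t^r)\,\ind_{\{S>t^r\}}\le C\nu\,t^{-\gamma}Y^{\gamma_2/r}S^{\gamma_1/r}.
\]
By (\ref{mink}) and the Cauchy--Schwarz inequality,
\[
E_{\omega,a}[|D|]\le C(at)^{-\gamma}\nu^{1+\gamma/r}\bar A^\gamma Z_j^{\gamma_2/r}Z_i^{\gamma_1/r}.
\]
Bound the last product by its sum over all pairs of distinct indices. The contribution of $\{\#\cT_1\ge2\}$ is then at most $C(at)^{-\gamma}\E[q^\nu\nu^{3+\gamma/r}\bar A^\gamma]$. This expectation is finite, since $q^\nu\nu^{3+\gamma/r}$ is bounded. \fin

\subsection{Proof of Proposition \ref{p:cell}}

\noindent{\it Upper bound.} By Lemma \ref{l:D} and (\ref{intpi}), for every $K\ge1$,
\begin{equation}\label{Dint}
\e_\pi[|D|;\,a\le K/t]\le CK^\eta t^{-\Lambda},\qquad\e_\pi[|D|;\,a>K/t]\le CK^{-\eta}t^{-\Lambda}.
\end{equation}
Taking $g=1$ on $[2,\infty)$ in (\ref{tele}) gives $n_r(t)\le Ct^{-\Lambda}$ for every $r\in(0,1]$.

\medskip
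\noindent{\it Lower bound.} Take $r<\min(1,\Lambda)$, and let $K_\sigma:=\#\{x\in\sigma:N(x)>t\}$. Since $K_\sigma\le S_r(\sigma)/t^r$, we have for $j\ge1$
\[
K_\sigma\le j\,\ind_{\{S_1(\sigma)>t\}}+t^{-r}S_r(\sigma)\,\ind_{\{S_r(\sigma)>jt^r\}}.
\]
Sum over the cells and take expectations. By (\ref{mt}), (\ref{tailN}) and the upper bound on $n_r$,
\[
c\,t^{-\Lambda}\le j\,n_1(t)+Cj^{1-\Lambda/r}t^{-\Lambda}.
\]
A large fixed $j$ gives $n_1(t)\ge c\,t^{-\Lambda}$.

\medskip
\noindent{\it Convergence.} Assume (N), take $r=1$, and write $\p^{(t)}:=\p_\pi(\,\cdot\mid N>t)$. We define a law $\hat\P$ on marked trees. If $q>0$, it is $\P$ conditioned on extinction. If $q=0$, it is an infinite path with i.i.d.\ marks of law $\E[A_1^{-\kappa_-};\,\nu=1,\,A_1\in\cdot\,]$. This is a probability law since $\psi(-\kappa_-)=1$, and the logarithm of a mark has negative mean by convexity of $\psi$. In both cases $\cW:=\sum_yW(y)$ is finite $\hat\P$-almost surely. Let $\cW_i$ be the same sum for $\omega_{e_i}$.

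\medskip
{\it Step 1: the environment.} By (\ref{geo}), the law of $\omega$ under $\p^{(n)}$ has density $(1-\beta)^n/\E[(1-\beta)^n]$. If $q>0$, this converges boundedly to $\ind_{\{\beta=0\}}/q$. If $q=0$, consider the event that $\cT_k$ contains a vertex $y$. On it,
\begin{equation}\label{betapipe}
\frac1\beta=\sum_{e\le z<y}\frac1{W(z)}+\frac1{W(y)\beta(y)}\,.
\end{equation}
Given the marks up to $y$, Lemma \ref{l:up} shows that $\P(\beta\le\varepsilon\mid\text{marks})\sim W(y)^{-\kappa_-}\P(\beta\le\varepsilon)$. So, on this event, the density of the first $k$ generations tends to $W(y)^{-\kappa_-}$. This limit has integral $\psi(-\kappa_-)^k=1$. By Scheff\'e's lemma, in both cases the first $k$ generations converge in total variation to their law under $\hat\P$, and they lie in $\cT$ with probability tending to one.

\medskip
{\it Step 2: the local times.} Restrict to environments whose first $k$ generations have degrees at most $K$ and marks in $[1/K,K]$. By Step 1, this costs little when $K$ is large. Generate the walk from i.i.d.\ lists of jumps, one list for each vertex. For $|x|<k$, let $U_j$ be the number of jumps to $x_i$ preceding the $j$-th jump to $\pa x$ in the list of $x$. It is a sum of $j$ geometric variables of mean $A(x_i)$, and $U_{N(x)-1}\le N(x_i)\le U_{N(x)}$ when $x$ is visited.

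For fixed $\delta,\delta'>0$, Chernoff's bound shows that $|U_j/j-A(x_i)|\le\delta$ for all $j\ge\delta't$, outside an event of probability $Ce^{-ct}$. By (\ref{tailN}), that event is also negligible under $\p^{(t)}$. By induction on the generation, $N(y)/N-W(y)\to0$ in $\p^{(t)}$-probability for $|y|\le k$. In particular, none of these vertices is a regeneration vertex, with probability tending to one.

\medskip
{\it Step 3: the distant generations.} We apply Lemma \ref{l:S} with $\gamma=\Lambda-\eta$ on $\{a\le K/t\}$, and (\ref{momN}) with $\gamma=\Lambda+\eta$ on $\{a>K/t\}$. With (\ref{intpi}), this gives
\[
\p^{(t)}(S^{(k)}>\delta t)\le C\rho^k\delta^{\eta-\Lambda}K^\eta+CK^{-\eta}.
\]
The right side is small if first $K$ and then $k$ is large.

The three steps show that $(S/N,(S_i/N)_i)$ converges in law under $\p^{(t)}$ to $(\cW,(A_i\cW_i)_i)$. Applying this at $zt$ for each $z\ge1$ shows that the convergence is joint with that of $N/t$ to an independent variable with tail $z^{-\Lambda}$. Also, $D$ is uniformly integrable under these laws: either $|D|\le1$, or $|D|\le\#\cT$ and the density in Step 1 is at most $1/q$. Let $c_N:=\lim t^\Lambda\p_\pi(N>t)$. For each $\varepsilon>0$, we obtain
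\begin{equation}\label{lim}
t^\Lambda\,\e_\pi[D;\,N>\varepsilon t]\longrightarrow c_N\int_\varepsilon^\infty\hat\E\Big[g(z\cW)-\sum_ig(zA_i\cW_i)\Big]\frac{\Lambda\d z}{z^{\Lambda+1}}\,.
\end{equation}

\medskip
{\it Step 4: small values of $N$.} We bound $t^\Lambda\e_\pi[|D|;\,N\le\varepsilon t]$. The event $\{a>K/t\}$ contributes at most $CK^{-\eta}$, by (\ref{Dint}). Suppose now that $a\le K/t$.

On $\{\beta>0\}$, (\ref{D1}) gives $|D|\le C\varepsilon(S/t)^{\Lambda-\eta}$. This contributes at most $C\varepsilon K^\eta$, by Lemma \ref{l:S} and (\ref{intpi}). The event $\{\beta=0\}$ matters only if $q>0$, in which case $\Lambda=\kappa_+$. On it, $P_{\omega,a}(N\le\varepsilon t)\le a\varepsilon t\le K\varepsilon$ and $|D|\le\#\cT$. So it contributes at most $C\varepsilon K^{1+\Lambda}$.

Letting $\varepsilon\to0$ and then $K\to\infty$, we conclude from (\ref{lim}) that $t^\Lambda$ times (\ref{tele}) has a finite limit $L(g)$. If $g=1$ on $[1+\delta,\infty)$, then
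\[
L(g)\le\liminf t^\Lambda n_1(t)\le\limsup t^\Lambda n_1(t)\le(1+\delta)^\Lambda L(g).
\]
Since $\delta$ is arbitrary, $t^\Lambda n_1(t)$ converges. \fin

\section{Proof of Theorem \ref{t:tail}: only one trap matters}

\begin{lemma}\label{l:two}
For some $\delta>0$ and all $u\ge1$, the $\S$-probability that two distinct cells each contain a vertex $x$ with $N(x)>u$ is at most $Cu^{-\Lambda-\delta}$.
\end{lemma}

We first show how the theorem follows.

\medskip
\noindent{\it Proof of Theorem \ref{t:tail}.} Choose $\varepsilon\in(0,1/2)$ with $(1-2\varepsilon)(\Lambda+\delta)>\Lambda$. Let $G_t$ be the event that $R\le t^\varepsilon$ and that at most one cell contains a vertex with $N(x)>t^{1-2\varepsilon}$. Lemmas \ref{l:block} and \ref{l:two} and H\"older's inequality give $E_\S[R;\,G_t^c]=o(t^{-\Lambda})$.

On $G_t$, all cells but one have a total $S_1$ of at most $t^{1-\varepsilon}$, and $\ell\le t^{1-\varepsilon}$. There are at most $R$ cells. By (\ref{gam}), for large $t$,
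\[
n_1(t/2+t^{1-\varepsilon})-o(t^{-\Lambda})\le\S(\Gamma_1>t)\le n_1(t/2-t^{1-\varepsilon})+o(t^{-\Lambda}).
\]
Proposition \ref{p:cell} completes the proof. \fin

The proof of Lemma \ref{l:two} uses the following estimate. Fix $0<s<\min(1,\kappa_+)$ and put $\cW_\cT:=\sum_{y\in\cT}W(y)$.

\begin{lemma}\label{l:dec}
For all $j\ge0$, $\ \E[(1-\beta)^{(j-1)_+}\cW_\cT^s]\le C\,\E[(1-\beta)^j]$.
\end{lemma}

\pf By (\ref{m21}), $\E[\cW_\cT^s]\le\sum_k\psi(s)^k<\infty$, which suffices if $q>0$. Let $q=0$. By (\ref{tailN}), it is enough to prove that $\E[\cW_\cT^s;\,\beta\le\varepsilon]\le C\varepsilon^{\kappa_-}$ for all $\varepsilon>0$.

If $y\in\cT_k$ and $\beta\le\varepsilon$, one of the $k+1$ denominators on the right of (\ref{betapipe}) is at most $(k+1)\varepsilon$. We use Markov's inequality for the first $k$ of them and Lemma \ref{l:up}(ii) for the last:
\[
\E\Big[\sum_{y\in\cT_k}W(y)^s;\ \beta\le\varepsilon\Big]\le C((k+1)\varepsilon)^{\kappa_-}\sum_{i=0}^k\psi(s-\kappa_-)^i\psi(s)^{k-i}.
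\]
Both values of $\psi$ are less than $1$, so we can sum over $k$. \fin

\noindent{\it Proof of Lemma \ref{l:two}.} We work under $\p_1$. Take $\eta$ from Lemma \ref{l:up}(i), and $\alpha\in(0,1)$ with $(1-\alpha)(\Lambda+\eta)>\Lambda$. Let $\varepsilon>0$ be small and $L:=\lceil u^\varepsilon\rceil$. By Lemma \ref{l:block}, we may ignore the event $H>L$.

We combine (\ref{many}) and (\ref{momN}) with Markov's inequality and Lemma \ref{l:drift}. For the second bound below, we also use Lemma \ref{l:up}(i) at the last generation. This gives
\begin{gather}
\p_1(\exists x:\ |x|\le L,\ N(x)>u)\le CLu^{-\Lambda+\varepsilon},\label{e1}\\
\p_1(\exists z:\ 1\le|z|\le L,\ B(z)>0,\ N(z)>u^{1-\alpha})\le CLu^{-(1-\alpha)(\Lambda+\eta)}.\label{e2}
\end{gather}

Suppose that $x$ and $y$ lie in distinct cells, and that $N(x),N(y)>u$. After exchanging them if necessary, the oldest vertex $z$ of the cell of $y$ does not satisfy $z\le x$. Then $z\ne e$, $B(z)>0$, and $y$ belongs to the trap of $z$. Outside the event in (\ref{e2}), we have $N(z)\le u^{1-\alpha}$.

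Fix a label $z$. Given $\omega$, we build the walk from two independent ingredients. The first is an {\it outer walk}, run in the tree where $z$ is turned into a leaf. The second is an i.i.d.\ sequence of excursions from $z$, each stopped at $\pa z$. They are inserted at the successive visits of the outer walk to $z$. Let $J$ be the number of excursions preceding the first infinite one. The true walk follows the outer walk up to its $(J+1)$-th jump to $z$. Define two events:
\begin{itemize}
\item $O_z$: the walk visits $z$, and $N(x)>u$ for some $x\not\ge z$ with $|x|\le L$;
\item $I_z$: the first $\lfloor u^{1-\alpha}\rfloor$ excursions of the sequence make in total more than $u$ jumps $\pa y\to y$ with $y$ in the trap of $z$, entrances to $z$ included.
\end{itemize}
In the situation above, both occur. By monotonicity, $O_z=\{J_0<\infty,\ J\ge J_0\}$, where $J_0$ is a function of the outer walk. In particular, $J_0$ is independent of $\omega_z$ and of the excursions.

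We compute in the environment $\omega_z$, taking $z$ as the root. By (\ref{pipe}) with $a=1$, one excursion makes on average $P_{\omega,1}(T_y<\infty)/p_y\le W(y)$ jumps from $\pa y$ to $y\in\cT$. On $\{J\ge j\}$, at least $(j-1)_+$ excursions other than a given one are required to be finite. Markov's inequality then yields
\[
P_\omega(J\ge j,\ I_z)\le(1-\beta)^{(j-1)_+}\min(1,u^{-\alpha}\cW_\cT)\le u^{-\alpha s}(1-\beta)^{(j-1)_+}\cW_\cT^s .
\]
By Lemma \ref{l:dec}, the average of this is at most $Cu^{-\alpha s}$ times the annealed probability of $\{J\ge j\}$. Conditioning on $J_0$ gives $\p_1(O_z\cap I_z)\le Cu^{-\alpha s}\p_1(O_z)$.

We now sum over $|z|\le L$. By H\"older's inequality, the tail bound on $R_k$ and (\ref{e1}),
\[
\sum_{|z|\le L}\p_1(O_z)\le\e_1\Big[\sum_{k\le L}R_k;\ \exists x:|x|\le L,\ N(x)>u\Big]\le CL\,(Lu^{-\Lambda+\varepsilon})^{1-\varepsilon}.
\]
For $\varepsilon$ small enough, both $u^{-\alpha s}$ times this bound and the right side of (\ref{e2}) are $O(u^{-\Lambda-\delta})$ for some $\delta>0$. \fin

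\section{Proof of Theorems \ref{t:limit} and \ref{t:errw}}

\subsection{Limit laws under $\S$}

Let $(\Delta_i,\ell_i)$ be the i.i.d.\ increments of time and generation between regenerations, and $K_n:=\max\{k:\Gamma_k\le n\}$ with $\Gamma_0:=0$. By Lemma \ref{l:block}, $|X_n|=\sum_{i\le K_n}\ell_i+O(\ln n)$ almost surely. We use Theorem \ref{t:tail} and the classical limit theorems for i.i.d.\ sums \cite[Chapters XI and XVII]{F}.

If $\Lambda<1$, then $\Gamma_k/k^{1/\Lambda}\to c\,{\cal S}_\Lambda$ in law. If $\Lambda=1$, then $\Gamma_k/(k\ln k)\to c$ in probability. Inverting these relations, and applying the law of large numbers to $(\ell_i)$, gives (a) and (b) under $\S$.

If $\Lambda>1$, then $K_n/n\to1/E_\S[\Gamma_1]$ and $n-\Gamma_{K_n}$ is tight. Moreover,
\[
|X_n|-vn=\sum_{i\le K_n}(\ell_i-v\Delta_i)-v(n-\Gamma_{K_n})+O(\ln n).
\]
The summands are centered, with an exponentially small right tail. If $\Lambda\le2$, their left tail is asymptotic to $c\,t^{-\Lambda}$. If $\Lambda>2$, their variance is finite by Corollary \ref{c:mom}. It is positive because $(\Gamma_1,\ell)$ takes both values $(1,1)$ and $(3,1)$ with positive probability. The functional limit theorem for the partial sums allows us to replace $K_n$ by $n/E_\S[\Gamma_1]$. This gives (c), (d) and (e) under $\S$.

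\subsection{Quenched limit laws}

We compare two walks in the same environment, an idea taken from \cite{BS} and used on trees in \cite{PZ}. Let $\cG_k$ be the $\sigma$-field generated by $(V(x),\,|x|<k)$.

\begin{lemma}\label{l:q}
If $F$ is a function of the path with $|F|\le1$, then $\E\big[(E_\omega[F]-\e[F\mid\cG_k])^2\big]\le2\rho^k/b$.
\end{lemma}

\pf Let $X$ and $X'$ be independent walks in $\omega$. Obtain $\omega'$ from $\omega$ by resampling $\omega_x$ for each vertex $x$ of generation $k$ visited by $X$. Given $\cG_k$, the environment $\omega'$ is distributed as $\omega$ and is independent of $X$. Run a walk $X''$ in $\omega'$, equal to $X'$ unless $X'$ visits one of the resampled vertices. By Lemma \ref{l:contr}, this exception has probability at most $\rho^k/b$. Now
\[
\e[F(X)F(X')]=\E[E_\omega[F]^2],\qquad\e[F(X)F(X'')]=\E[\e[F\mid\cG_k]^2],
\]
and the difference of these two numbers is the quantity to be bounded. \fin

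\noindent{\it Proof of Theorem \ref{t:limit}.} We have shown that $(|X_n|-b_n)/d_n$ converges in law under $\S$ to some $Z$, for the centering $b_n$ and scaling $d_n$ of the statement. Let $k_n:=\lceil(\ln n)^2\rceil$, and let $\tau_n$ be the first regeneration time in a generation at least $k_n$. For a Lipschitz function $\varphi$ with $|\varphi|\le1$, put
\[
F_n:=\ind_{\{\text{escape}\}}\,\varphi\big((|X_{\tau_n+n}|-|X_{\tau_n}|-b_n)/d_n\big).
\]
By the renewal property,
\[
\e[F_n\mid\cG_{k_n}]=\P(\beta>0\mid\cG_{k_n})\,E_\S\big[\varphi((|X_n|-b_n)/d_n)\big].
\]
On survival, this converges almost surely to $E[\varphi(Z)]$. Since $\sum_n\rho^{k_n}<\infty$, Lemma \ref{l:q} shows that $E_\omega[F_n]$ has the same almost sure limit.

By Corollary \ref{c:mom}, the $\Delta_i$ have a finite moment of some positive order. So $\tau_n\le\Gamma_{k_n}=n^{o(1)}$ almost surely on survival. Since $|X_n|$ differs from $|X_{\tau_n+n}|-|X_{\tau_n}|$ by at most $2\tau_n=o(d_n)$, we get
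\[
E_\omega\big[\varphi((|X_n|-b_n)/d_n)\big]\to E[\varphi(Z)]
\]
for almost every infinite $\omega$. A countable convergence determining family of functions $\varphi$ finishes the proof. \fin

\subsection{The reinforced walk}

\noindent{\it Proof of Theorem \ref{t:errw}.} By \cite{Pe}, the reinforced walk is the annealed walk with $\nu=d$ and $A_i=G_i/G_0$, once the finitely many excursions to $\pa e$ are deleted. Here the $G_i$ are independent gamma variables, of shape $1$ for $i=0$ and of shape $1/2$ otherwise. The proof of Theorem \ref{t:limit}(e) used only $E_\S[\Gamma_1^2]<\infty$, so we check this.

We have $\psi\equiv0$ and $\max_iA_i\ge(G_1+G_2)/(2G_0)$, where $G_1+G_2$ is exponential. Lemma \ref{l:beta} gives $\E[\beta^{-s}]<\infty$ for all $s<1$. Next,
\[
\Big(\frac{A_1}{1+B_1}\Big)^{5/4}\le\Big(\frac{G_1}{G_0+G_2\beta(e_2)}\Big)^{5/4}\le G_1^{5/4}\,G_0^{-11/12}\,(G_2\beta(e_2))^{-1/3},
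\]
which is integrable. So Lemma \ref{l:drift} applies with $r=5/4$. With $s=7/8$ we have $r+s>2$, and Corollary \ref{c:mom} concludes. \fin

\section{Proof of Lemmas \ref{l:low} and \ref{l:up}}\label{s:ren}

In the next lemma, $M$ is any nonnegative variable with $\P(M=0)>0$, $\E[M^\kappa]=1$ and $\E[M^\kappa\ln^+M]<\infty$, for some $\kappa>0$. As before, $\Pi_k$ is a product of $k$ independent copies of $M$.

\begin{lemma}\label{l:ren}
{\rm(i)} For $t\ge1$ and $\tau:=\inf\{k\ge0:\Pi_k\ge t\}$, we have $\E[(1+\sum_{j=1}^\tau\Pi_j^{-1})^{-1};\,\tau<\infty]\ge c\,t^{-\kappa}$.

{\rm(ii)} Let $Y\ge0$ be finite and independent of $M$, with
\begin{equation}\label{goldie}
\int_0^\infty|\P(Y>t)-\P(MY>t)|\,t^{\kappa-1}\d t<\infty .
\end{equation}
Then $t^\kappa\P(Y>t)$ is bounded. It converges as $t\to\infty$ if the law of $\ln M$ given $M>0$ is non-arithmetic.
\end{lemma}

\pf Tilt the law of $M$ by $M^\kappa$. By convexity, $\ln\Pi_k$ becomes a random walk with finite positive mean. Under the tilted law, $\sum_j\Pi_j^{-1}$ is finite and the overshoots $\Pi_\tau/t$ are tight. The expectation in (i) equals the tilted mean of $\Pi_\tau^{-\kappa}(1+\sum_{j=1}^\tau\Pi_j^{-1})^{-1}$, so (i) follows.

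The convergence in (ii) is Goldie's implicit renewal theorem \cite[Theorem 2.3]{G}. For the bound, put $Z(x):=e^{\kappa x}\P(Y>e^x)$ and $z(x):=Z(x)-e^{\kappa x}\P(MY>e^x)$. By (\ref{goldie}), $z$ is integrable. Let $U$ be the renewal measure of the tilted walk. Iterating the definition of $z$ gives $Z\le|z|*U$, the remainder after $n$ steps being at most $e^{\kappa x}\P(M>0)^n$. Since $U$ is bounded on unit intervals, $Z(x)\le e^\kappa\int_{x-1}^xZ\le C\|z\|_1$. \fin

We return to the variable $M$ of Section 3. When $q=0$, we also put $M^-:=\ind_{\{\nu=1\}}/A_1$. Then $\E[(M^-)^t]=\psi(-t)$ for $t>0$, and $1/\beta\ge M^-/\beta(e_1)$ by (\ref{rec}). If (H) holds and $\Lambda<\infty$, then $\kappa_+>0$ and $\psi(\kappa_+)=1$, so Lemma \ref{l:ren} applies to $(M,\kappa_+)$. When $q=0$, it applies in the same way to $(M^-,\kappa_-)$.

\subsection{Proof of Lemma \ref{l:low}}

Iterating $\pi=\pi Q_1+\pi Q_0$ gives $\pi\ge\sum_{k\ge0}\pi Q_1Q_0^k$, and $\pi Q_1$ has positive mass. By (\ref{m21}) and (\ref{pipe}), for every $a\in[0,1]$,
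\[
Q_0^k\ind_{[0,\varepsilon]}(a)\ge\E\Big[\Big(1+\sum_{j=1}^k\Pi_j^{-1}\Big)^{-1};\ \Pi_k\ge1/\varepsilon\Big].
\]
(For $a=0$, both $a_y=0$ and $P_{\omega,0}(T_y<\infty)=1$ hold on $\cT$.) Under (H), we sum over $k$ and apply Lemma \ref{l:ren}(i).

In general, $\psi(t_+)>1$. For $K$ large, the variable $M\ind_{\{M\le K\}}$ therefore satisfies the assumptions of Lemma \ref{l:ren} for some $\kappa\in(0,t_+)$. Truncation only decreases the right side above, so the bound on $\pi$ follows.

If $q>0$, then $\P(\beta\le\varepsilon)\ge q$. If $q=0$, then $1/\beta$ dominates the supremum of the products of independent copies of $M^-$ along the line of first children. We apply Lemma \ref{l:ren}(i) to $M^-$ or to its truncation. \fin

\subsection{Proof of Lemma \ref{l:up}}

(i) Choose $\delta>0$ with $\E[\sum_i(A_i^{\kappa_++\delta}+A_i^{-\delta})]<\infty$. Take $\eta\in(0,\kappa_+)$ so small that $\psi(-2\eta)<1$ and that $\gamma:=\kappa_++\eta$ satisfies $\gamma/(\kappa_++\delta)+2\eta/\delta\le1$. Since $(a+B_i)^{-\gamma}\le a^{-\kappa_++\eta}B_i^{-2\eta}$, it suffices to show that
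\[
\E\Big[\sum_iA_i^\gamma B_i^{-2\eta}\ind_{\{B_i>0\}}\Big]<\infty .
\]
Keep in $B_i$ only the first sibling after $e_i$, in cyclic order, whose subtree is infinite. With indices taken modulo $\nu$, the expectation is at most
\[
\E[\beta^{-2\eta};\beta>0]\ \sum_{j\ge1}q^{j-1}\,\E\Big[\sum_iA_i^\gamma A_{i+j}^{-2\eta}\Big].
\]
The first factor is finite by Lemma \ref{l:beta}. By Young's inequality, $\sum_iA_i^\gamma A_{i+j}^{-2\eta}\le\sum_i(1+A_i^{\kappa_++\delta}+A_i^{-\delta})$ for every $j$. This proves (i).

\medskip
(ii) We check (\ref{goldie}). The positivity of the limits then comes from Lemma \ref{l:low}.

First let $\kappa=\kappa_+$, and let $Y$ be $1/a$ under the normalized measure $\pi$. By Lemma \ref{l:drift}, $Y$ has finite moments of all orders less than $\kappa$. Write $\pi=\pi Q_1+\pi Q_0$. The first term contributes a finite amount to (\ref{goldie}), by (i). The second contributes $\E[\frac{MY}{1+MY}\ind_{\{1+MY>t\}}]$ to $\P(Y>t)$. For $y\ge0$,
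\[
\kappa\int_0^\infty\Big|\frac y{1+y}\ind_{\{1+y>t\}}-\ind_{\{y>t\}}\Big|\,t^{\kappa-1}\d t\le(1+y)^\kappa-y^\kappa+\frac{y^\kappa}{1+y}\le C(1+y^{(\kappa-1)_+}).
\]
This is integrable at $y=MY$, so (\ref{goldie}) holds.

The claim on $\beta$ is trivial if $q>0$. Let $q=0$, $\kappa=\kappa_-$, $Y=1/\beta$ and $Y_1=1/\beta(e_1)$. By Lemma \ref{l:beta}, $Y$ has finite moments of all orders less than $\kappa$. Since $Y\ge M^-Y_1$, the integral (\ref{goldie}) for $M^-$ equals $\E[Y^\kappa-(M^-Y_1)^\kappa]/\kappa$. On $\{\nu=1\}$, we have $Y=1+M^-Y_1$, and the difference is at most $C(1+(M^-Y_1)^{(\kappa-1)_+})$. On $\{\nu\ge2\}$, (\ref{rec}) gives
\[
Y^\kappa\le C+C\,(A_1^{-\kappa}+A_2^{-\kappa})\,(\beta(e_1)\beta(e_2))^{-\kappa/2}.
\]
Both bounds are integrable, which completes the proof. \fin

\end{document}
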